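# Short proofs of the interpolation theorems for extensions of EL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortin, Konev and Wolter determined the complexity of interpolant existence, and the size of interpolants, for the standard extensions of the description logics EL and ELI. We give short elementary proofs of their theorems at full strength. Without inverse roles, one five-rule saturation both decides existence and builds the interpolant. With inverse roles, we write down a concept that is an interpolant whenever any concept is. No tree automata or transfer sequences are needed.

## 1. Known results and what is new

EL-concepts are built from ⊤ and concept names using C ⊓ D and ∃r.C, where r is a role name. ELI also allows inverse roles r⁻. Further extensions allow nominals {a}, the universal role u, or ⊥. An ontology is a finite set of inclusions C ⊑ D and, where permitted, role inclusions r₁∘…∘rₘ ⊑ r between role names. The semantics is the usual one, and size means number of symbols.

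An *interpolant* for C₁ ⊑ C₂ under O₁, O₂ is a concept D of the logic, over the signature sig(O₁,C₁) ∩ sig(O₂,C₂), such that O₁∪O₂ ⊨ C₁ ⊑ D ⊑ C₂. An *explicit definition* of a concept name A over a signature Σ under O is a Σ-concept D with O ⊨ A ≡ D.

The *Craig interpolation property* says that every entailed inclusion has an interpolant. The *projective Beth property* says that A has an explicit definition over Σ whenever it is *implicitly definable*, that is, determined in the models of O by the symbols in Σ.

The best known results are the following three main theorems of Fortin, Konev and Wolter [1], numbered 2, 3 and 1 there.

**Theorem A.** For EL with any combination of nominals, role inclusions, u and ⊥, the existence of interpolants and of explicit definitions is in PTime. If one exists, one of at most exponential size can be computed in exponential time. This bound is optimal.

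**Theorem B.** For ELI with any combination of nominals, u and ⊥, both existence problems are ExpTime-complete. If an interpolant or explicit definition exists, one of at most double exponential size can be computed in double exponential time. This bound is optimal.

**Theorem C.** The Craig and projective Beth properties fail for EL extended by any one of the following: u; nominals; inverse roles; a single inclusion r∘s ⊑ s; role hierarchies and a transitive role. They fail even if interpolants and definitions may use u.

I know of no proofs of Theorems A and B other than those in [1]. Later work treats positive cases with role inclusions algebraically [2] and computes interpolants for Boolean logics with nominals [3]. See [4] for a survey.

**What is new** is the proof of the upper bounds.

- For the size bound in Theorem A, [1] uses derivation trees with a rule of unbounded arity. It bounds the role chains in that rule and then transports derivations to an unfolded ABox. We use ordinary saturation and one invariant: *a derived edge has an additive cost*. Each rule is checked in a line or two.
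- For Theorem B, [1] uses a second derivation calculus, two tree automata and Vardi's translation of two-way alternating automata. The size bound needs a separate argument with transfer sequences [5]. We remove all of these. One equivalence, Proposition 6, gives both the algorithm and an explicit interpolant. The key estimate is that a walk in a forest that never turns back is a path. The resulting size bound is 2^(2^O(n)) for inputs of size n, and we show that the linear top exponent is tight.

We also shorten the counterexamples for Theorem C and prove the size lower bounds in full. The only result used without proof is that subsumption between concept names under ELI-ontologies is ExpTime-hard [6].

Several ingredients are known. Saturating twice is the chase and backchase of [7], and [1] decides existence in Theorem A in essentially this way. Our rules are a variant of [8, 9], and entailment relative to a non-emptiness assumption appears in [10]. Type elimination is due to Pratt [11], and it is applied to pairs of types for interpolation in [12, 3]. Templates for ontologies come from [13]. The power structure and its link to arc consistency are due to Feder and Vardi [14].

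## 2. A single problem

An *atom* is ⊤, ⊥, a concept name or a nominal. The letters X, Y, Z denote atoms. We put (r⁻)⁻ = r and u⁻ = u, and we write ε for the identity relation. Concepts are over the vocabulary of the input unless stated otherwise.

> **Problem.** Given an ontology O, concept names A and B, and a set L of atoms and roles containing ⊤ and ⊥, find a concept D built from L with O ⊨ A ⊑ D ⊑ B.

Call such a D a *solution*. For explicit definitions, take B = A. For interpolants, take O = O₁ ∪ O₂ ∪ {A ≡ C₁, B ≡ C₂} with A and B fresh. In both cases L consists of the permitted atoms and roles.

Having ⊥ in L is harmless for logics without ⊥. A ⊥-free ontology holds in the one-point interpretation that makes every name true. So A is satisfiable, and no solution contains ⊥.

We may assume that all axioms have one of the forms

X ⊓ Y ⊑ Z,  X ⊑ ∃r.Y,  ∃r.X ⊑ Y,  r∘s ⊑ t.

To achieve this, introduce fresh names for subconcepts and for prefixes of role chains. Write X ⊑ Y as X ⊓ X ⊑ Y, and r ⊑ t as r∘ε ⊑ t. The new ontology has linear size and entails the old one, and every old model expands to a new one. So the solutions are unchanged.

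## 3. The upper bounds in Theorem A

There are no inverse roles in this section.

A *graph* has finitely many vertices, a root ρ, and facts X(d) and r(d,e), where r is a role name or u. It always contains ⊤(d) for every vertex d. The *descriptions* of a vertex d are defined inductively:

- X describes d if X(d) is in the graph.
- ∃r.E describes d if r(d,e) is in the graph and E describes e.
- A conjunction of descriptions of d describes d.

**Lemma 1.** From O and a graph one can compute in polynomial time a set T of atoms with the following properties.

(a) For each X ∈ T, a description D of ρ with O ⊨ D ⊑ X can be computed in exponential time.

(b) If ⊥ ∉ T, the computation also yields a model J of O and a point j whose atoms are exactly T. A concept holds at j iff it follows under O from a description of ρ.

*Proof.* For each atom Y, add to the graph an isolated vertex c_Y with the facts Y(c_Y) and ⊤(c_Y). Descriptions will always refer to this graph. Add to O the following valid axioms, for all nominals {a}, atoms X and roles r, including u and ε:

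⊤ ⊑ ∃u.{a},  ∃u.⊥ ⊑ ⊥,  ∃ε.X ⊑ X,  ε∘r ⊑ r,  r∘ε ⊑ r,  u∘r ⊑ u.

Start from the facts of the graph together with all ε(d,d) and u(d,ρ), and close under these rules:

1. From X(d) and Y(d) derive Z(d), if X ⊓ Y ⊑ Z is an axiom.
2. From X(d) derive r(d,c_Y), if X ⊑ ∃r.Y is an axiom.
3. From r(d,e) and X(e) derive Y(d), if ∃r.X ⊑ Y is an axiom.
4. From r(d,e) and s(e,f) derive t(d,f), if r∘s ⊑ t is an axiom.
5. From {a}(d), u(d,e) and {a}(e) derive ε(d,e).

There are polynomially many possible facts, so this takes polynomial time. Let T = {X : X(ρ) is derived}.

**(a)** Let |D| count the occurrences of atoms and roles in D. Write d ⊢_m C if there are descriptions H of ρ and D of d such that

|H| + |D| ≤ m  and  O ⊨ (∃u.H) ⊓ D ⊑ C.

Here C may be weakened under O. Moreover, d ⊢_ℓ C and d ⊢_m C′ give d ⊢_(ℓ+m) C ⊓ C′. If ρ ⊢_m C, then C follows from the description H ⊓ D of ρ.

Say that

- X(d) *has cost m* if d ⊢_m X;
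- r(d,e) *has cost m* if e ⊢_ℓ C implies d ⊢_(ℓ+m) ∃r.C, for all C and ℓ.

Note that ∃u.H holds everywhere or nowhere in an interpretation. Hence every initial fact has cost 2. For X(d), use the pair (⊤, X). For an edge, suppose that (H, E) witnesses e ⊢_ℓ C. Use (H, ∃r.E) for an edge r(d,e) of the graph, (H, E) for ε(d,d), and (H ⊓ E, ⊤) for u(d,ρ).

In each rule, the sum of the costs of the premises is a cost of the conclusion. We omit the subscripts, which simply add.

1. We have d ⊢ X ⊓ Y, so d ⊢ Z.
2. Let (H, E) witness c_Y ⊢ C, and let (H′, D) witness d ⊢ X. Since c_Y is isolated, Y implies E. So (H ⊓ H′, D) witnesses d ⊢ ∃r.C.
3. From e ⊢ X we get d ⊢ ∃r.X, so d ⊢ Y.
4. From f ⊢ C we get e ⊢ ∃s.C, then d ⊢ ∃r.∃s.C, so d ⊢ ∃t.C.
5. From e ⊢ C we get e ⊢ {a} ⊓ C, then d ⊢ {a} ⊓ ∃u.({a} ⊓ C). This concept implies C, which is equivalent to ∃ε.C.

Hence the i-th derived fact has cost 2·3^i. Each case builds its witness by concatenation and uses each premise once. So the witnesses can be computed in exponential time.

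**(b)** Call d *live* if u(ρ,d) is derived. The root is live. By u∘r ⊑ u, successors of live vertices are live, and u(d,e) is derived whenever e is live.

Identify live vertices d and e if both ε(d,e) and ε(e,d) are derived. By the axioms for ε, this is an equivalence relation that respects all derived facts. Let J be the quotient, with the derived facts, and let j = [ρ].

Each nominal holds at some class by ⊤ ⊑ ∃u.{a}, and at only one by rule 5. The atom ⊥ holds nowhere, by ∃u.⊥ ⊑ ⊥ and ⊥ ∉ T. So J is an interpretation, and rules 1–4 make it a model of O.

By induction, every description of a live vertex d holds at [d], and hence so do its consequences. Conversely, every derived fact has a finite cost. So induction on C shows that [d] ∈ C^J implies d ⊢_m C for some m. Now take d = ρ. ∎

**The algorithm.** Apply Lemma 1 to the one-vertex graph with the fact A(ρ). If ⊥ ∈ T, then ⊥ is a solution. Otherwise, the concepts true at j are exactly the consequences of A.

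Form a second graph from all facts of J whose atom or role is in L, with root j. The descriptions of its root are exactly the L-concepts implied by A. Apply Lemma 1 to this graph, obtaining T′. All these descriptions hold at j, so ⊥ ∉ T′ by (a). By (b), a solution exists iff B ∈ T′. In that case (a) computes one in exponential time. ∎

## 4. The upper bounds in Theorem B

Now there are no role inclusions, and L is closed under inverses. Fix a fresh individual name o. Let n bound the number of axioms and the number of atoms, including {o}. We can take n linear in the input size.

The *type* of a point is the set of atoms true at it. A *homomorphism* preserves atoms and role names, and therefore preserves all concepts.

### 4.1 Two standard constructions

**Lemma 2.** In exponential time one can compute a list of models of O, called *templates*, each with at most 2ⁿ points, such that every model of O has a type-preserving homomorphism into a template.

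*Proof.* Go through all choices of a set R of atoms and of a set σ_a of atoms for each nominal {a}. For each choice, take as points all σ ⊆ R such that

- σ contains ⊤, omits ⊥, and is closed under the axioms X ⊓ Y ⊑ Z;
- Y ∈ σ whenever ∃u.X ⊑ Y is an axiom and X ∈ R;
- σ = σ_a whenever {a} ∈ σ.

Let X hold at σ iff X ∈ σ. Interpret each role name by all pairs that violate no axiom ∃r.X ⊑ Y, where r is that name or its inverse. Repeatedly delete points at which an axiom X ⊑ ∃r.Y fails. Keep the result if it is nonempty and each nominal holds somewhere. It is then a model of O.

Given a model I, let R be its set of nonempty atoms and let σ_a be the type of a^I. The map sending each point to its type lands in the initial set and preserves edges. So no point of its image is ever deleted. ∎

Consequently O ⊨ C ⊑ X holds iff it holds in all templates, and this can be tested in exponential time. If O ⊨ A ⊑ ⊥, then ⊥ is a solution. Assume from now on that A is satisfiable, so that O′ = O ∪ {{o} ⊑ A} has a model.

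Put tp(C) = {X : O′ ⊨ C ⊑ X}, and read sets of atoms as conjunctions. Let N consist of the sets tp({a}) for all nominals, including ρ = tp({o}). Let G be the least edge-labelled directed graph that contains N and has an edge

τ –r→ tp(Y ⊓ ∃r⁻.τ)

whenever τ is a vertex, X ∈ τ, and X ⊑ ∃r.Y is an axiom. By Lemma 2 applied to O′, we can compute G in exponential time.

Every edge τ –r→ τ′ satisfies O′ ⊨ τ ⊑ ∃r.τ′. So every vertex is nonempty in every model of O′. In particular, no vertex contains ⊥. Also, a vertex containing {a} is equivalent to {a} under O′, and hence equals tp({a}).

Unravel G outside N, as follows. The vertices of M are the directed walks in G that start in N and never return to N. For such a walk x, its *depth* is its length, and t(x) is its last vertex. Each edge t(x) –r→ τ′ of G gives an edge x –r→ y of M. Here y = τ′ if τ′ ∈ N, and otherwise y is x extended by that edge. Thus **M ∖ N is a forest**.

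Regard M as an interpretation in which x has type t(x). For r ≠ u, the relation r^M consists of the r-edges and the reversed r⁻-edges.

**Lemma 3.** For every concept D not containing o, we have ρ ∈ D^M iff O ⊨ A ⊑ D.

*Proof.* In M each nominal holds at exactly one point, and the axioms X ⊓ Y ⊑ Z and X ⊑ ∃r.Y hold by construction. Consider an axiom ∃r.X ⊑ Y and a pair (x,y) ∈ r^M with X ∈ t(y). There are three cases.

- If r = u, then O′ ⊨ ⊤ ⊑ ∃u.t(y).
- If x –r→ y, then O′ ⊨ t(x) ⊑ ∃r.t(y).
- If y –r⁻→ x, then t(x) = tp(Y′ ⊓ ∃r.t(y)) for some Y′.

In each case Y ∈ t(x). So M is a model of O with ρ ∈ A^M, which proves "if".

For "only if", let I be a model of O and let d ∈ A^I. Interpret o as d. Send each τ ∈ N to the unique point of τ^I. Using O′ ⊨ τ ⊑ ∃r.τ′, extend this map by induction on depth, sending each x into t(x)^I. Edges into N are preserved because their targets denote singletons. We obtain a homomorphism M → I sending ρ to d. ∎

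### 4.2 The candidate solution

Put k = 2ⁿ(2ⁿ+1) and K = 2k². Let M_k be the part of M of depth at most k. For r ∈ L, an *r-step* from x to y is an edge x –r→ y of M_k, or an edge y –r⁻→ x of M_k traversed backwards. Define

U_0(x) = ⨅ (t(x) ∩ L),

U_(i+1)(x) = U_0(x) ⊓ ⨅ { ∃r.U_i(y) : there is an r-step from x to y }.

Let U be U_K(ρ). If u ∈ L, add to U the conjuncts ∃u.U_K(x) for all x ∈ M_k.

Then U is an L-concept true at ρ in M, so **O ⊨ A ⊑ U**. Since M_k has n^O(k) edges, U can be written down in time n^O(kK) = 2^(2^O(n)).

Although M_k may be doubly exponentially large, the next lemma shows that the singly exponential depth K is enough.

**Lemma 4.** For every template J and every x ∈ M_k, we have U_(K+1)(x)^J = U_K(x)^J.

*Proof.* The sets S_i(x) = U_i(x)^J decrease with i. Say that (x,σ) *dies at time i* if σ ∈ S_(i−1)(x) ∖ S_i(x). Such a death has a *cause*: an r-step from x to some y such that σ has no r-successor in S_(i−1)(y).

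If i ≥ 2, then σ does have an r-successor σ′ ∈ S_(i−2)(y). So (y,σ′) dies at time i−1. The reverse step cannot be a cause of this earlier death, because σ′ has the r⁻-successor σ ∈ S_(i−2)(x).

Following causes from a death at time i therefore gives i pairs whose first components form a walk that never immediately reverses an edge. The pairs are distinct, since they die at different times. So at most |N|·|J| ≤ k−1 of them have their first component in N.

These positions cut the rest of the walk into at most k segments. Each segment lies in the forest M_k ∖ N, so it is a simple path and has at most 2k−1 vertices. Hence i ≤ (k−1) + k(2k−1) < K. ∎

### 4.3 Colourings

We next describe the obstruction to a solution. For a template J, the *colours* are the points of J and, if u ∉ L, one extra colour ∗. The extra colour serves for parts of M that L-concepts cannot see from ρ.

A colour σ *fits* τ if σ = ∗ or σ satisfies all atoms in τ ∩ L. A pair of colours (σ,σ′) is *allowed for r* if r ∉ L, or (σ,σ′) ∈ r^J, or σ = σ′ = ∗.

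A *J-colouring* of M or M_k assigns a colour h(x) to each vertex so that

- h(x) fits t(x);
- (h(x),h(y)) is allowed for r whenever x –r→ y;
- h(ρ) is a point of J outside B^J.

**Lemma 5.** M has a J-colouring iff M_k has one, and this can be decided in exponential time.

*Proof.* Fix an assignment g of colours to N such that g(ρ) is a point of J outside B^J. Let W_0 consist of the pairs (τ,σ) such that τ ∈ G, σ fits τ, and σ = g(τ) if τ ∈ N.

Let W_(i+1) consist of those (τ,σ) ∈ W_i such that, for every edge τ –r→ τ′, there is (τ′,σ′) ∈ W_i with (σ,σ′) allowed for r. Since |W_0| ≤ k, we have W_k = W_(k+1). Call g *good* if (τ,g(τ)) ∈ W_k for all τ ∈ N.

Suppose h colours M_k, and let g be its restriction to N. By induction on i, we have (t(x),h(x)) ∈ W_i for all x of depth at most k−i. So g is good.

Conversely, a good g extends to a colouring of M by induction on depth, keeping (t(x),h(x)) in W_k. Edges into N are respected, because (τ′,σ′) ∈ W_k and τ′ ∈ N force σ′ = g(τ′). This colouring restricts to M_k.

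There are at most (2ⁿ+1)ⁿ assignments g, and each is tested in exponential time. ∎

**Proposition 6.** The following are equivalent:

(i) There is no solution.

(ii) O ⊭ U ⊑ B.

(iii) M_k has a J-colouring for some template J.

*Proof.* (i) ⇒ (ii) holds because O ⊨ A ⊑ U.

(ii) ⇒ (iii). By Lemma 2, some template J has a point in U^J ∖ B^J. Put S(x) = U_K(x)^J. For sets S and S′ of points of J, write S ≈_r S′ if every point of S has an r-successor in S′ and every point of S′ has an r-predecessor in S. Applying Lemma 4 at both ends of an edge gives

S(x) ≈_r S(y) for every edge x –r→ y of M_k with r ∈ L.  (†)

Let P be the interpretation whose points are the nonempty subsets of J. An atom X holds at S iff S ⊆ X^J, and r is interpreted as ≈_r. This respects the meaning of nominals, ⊥, inverses and u.

P is a model of O. For an axiom X ⊑ ∃r.Y and a point S ⊆ X^J, a witness is the set of all r-successors of points of S that lie in Y^J. The other two forms of axiom are immediate. So Lemma 2 gives a type-preserving homomorphism f from P into a template J′.

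Put h(x) = f(S(x)) if S(x) ≠ ∅, and h(x) = ∗ otherwise. If u ∈ L, the extra conjuncts of U ensure that no S(x) is empty. We check that h is a J′-colouring.

- The colour h(x) fits t(x), since S(x) ⊆ U_0(x)^J.
- By (†), the sets at the two ends of an edge labelled r ∈ L are either both empty or r-related in P.
- The set S(ρ) contains a point outside B^J, so h(ρ) is a point outside B^J′.

(iii) ⇒ (i). By Lemma 5, M has a J-colouring h. For every L-concept C, if x ∈ C^M and h(x) ≠ ∗, then h(x) ∈ C^J. This follows by induction on C. For ∃r with r ≠ u, use the edge condition and the closure of L under inverses. For ∃u, use the absence of ∗ when u ∈ L.

By Lemma 3, a solution would hold at ρ in M, and hence at h(ρ) in J. But J is a model of O, and B fails at h(ρ). ∎

Lemmas 2 and 5 decide (iii) in exponential time. If any solution exists, then U is one. This proves the upper bounds in Theorem B.

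## 5. The lower bounds

It suffices to treat explicit definitions, by the following standard observation.

**Transfer.** Let Σ ⊆ sig(O) and A ∉ Σ. Obtain Õ and Ã by replacing all symbols outside Σ with fresh copies. Then the interpolants for A ⊑ Ã under O, Õ are exactly the explicit definitions of A over Σ.

Indeed, a definition D satisfies O ⊨ A ⊑ D and Õ ⊨ D ⊑ Ã. Conversely, every model of O becomes a model of O ∪ Õ when each copy is interpreted like its original, so an interpolant is a definition.

**ExpTime-hardness.** Given an ELI-ontology O and concept names A and B, add A′ ≡ A ⊓ B with A′ fresh, and let Σ = {A}. If O ⊨ A ⊑ B, then A defines A′.

Conversely, a definition of A′ is ⊥-free because A′ is satisfiable. It is therefore built from ⊤ and A by ⊓ and ∃u, so A implies it. Thus O ⊨ A ⊑ B. Hardness now follows from [6].

**Size.** We use the binary-tree examples of [1], which build on [15, 16]. Let Σ = {Root, Leaf, r, s}, and put

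T_0 = Leaf,  T_(i+1) = ∃r.T_i ⊓ ∃s.T_i.

Let n ≥ 1. Both of our ontologies contain

A ⊑ Root,  Leaf ⊑ Full,  ∃r.Full ⊓ ∃s.Full ⊑ Full,  Root ⊓ Full ⊑ A.

For EL, put m = n and add, for 0 ≤ i < n,

A ⊑ A_0,  A_i ⊑ ∃r.A_(i+1) ⊓ ∃s.A_(i+1),  A_n ⊑ Leaf.

For ELI, put m = 2ⁿ−1 and add a binary counter instead. The concept name X(i,v) says that bit i is v. The concept name Y(i,w) says that the carry into position i is w when 1 is added, except that Y(0,1) stands for ⊤. For 0 ≤ i < n, v,w ∈ {0,1} and p ∈ {r,s}, the axioms are

- A ⊑ X(i,0);
- X(i,v) ⊓ Y(i,w) ⊑ Y(i+1, vw);
- ∃p⁻.(X(i,v) ⊓ Y(i,w)) ⊑ X(i, v⊕w);
- Y(n,0) ⊑ ∃r.⊤ ⊓ ∃s.⊤ and Y(n,1) ⊑ Leaf.

A point with counter value j < m has an r-successor and an s-successor with value j+1. A point with value m satisfies Leaf.

Both ontologies thus have size O(n) and entail A ≡ Root ⊓ T_m. We claim that every definition D of A over Σ has at least 2^m occurrences of Leaf, even if it uses u and inverse roles.

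Take the full binary r,s-tree of depth m. Make A and Root true at the root, Leaf at the leaves, and Full everywhere. Interpret the auxiliary names according to depth. This is a model, so D holds at the root. Fix a match of the syntax tree of D that witnesses this.

If D has fewer than 2^m occurrences of Leaf, some leaf is matched by none of them. Remove Leaf from that leaf, and remove Full from it and its ancestors. Make A and all auxiliary names empty. The result is again a model, and D still holds at the root, but A does not. This is a contradiction.

We obtain the lower bounds 2ⁿ and 2^(2ⁿ−1). This completes the proofs of Theorems A and B. ∎

## 6. Proof of Theorem C

If A is implicitly definable, then O ∪ Õ ⊨ A ⊑ Ã. By the transfer observation, it therefore suffices to refute the Beth property.

In each case we give an ontology under which A is implicitly definable, and two models I and J. The inclusion map I → J preserves the symbols of Σ, and 0 ∈ A^I ∖ A^J. All Σ-concepts, including those with u and inverse roles, are preserved by this map. So none of them defines A. The ontologies are simplified from those in [1].

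**Universal role, inverse roles, nominals.** Let Σ = {r, E}. Take the axioms ⊤ ⊑ ∃r.C and ∃r.(C ⊓ E) ⊑ A, together with one of the following:

- ∃u.A ⊑ E;
- ∃r⁻.A ⊑ E;
- ⊤ ⊑ ∃r.{c}, A ⊑ ∃r.({c} ⊓ A) and ∃r.A ⊑ E.

Each choice forces all r-successors of an A-point into E. The two common axioms give the converse. So A holds exactly at the points all of whose r-successors are in E, and A is implicitly definable.

Let I be the one-point model {0} in which every name is true. Let J have domain {0,1}, with r total, E = {0}, C = {1}, A = ∅ and c = 0.

**Role inclusions.** Let Σ = {p, s, E}. Take the axioms

A ⊑ ∃r.E,  E ⊑ ∃p.C,  ∃s.C ⊑ A.

Either add p ⊑ r, r ⊑ s and r∘r ⊑ r, or let p be the same symbol as s and add r∘s ⊑ s. In both cases r∘p ⊑ s follows. Hence A(x) holds iff there is a point y ∈ E all of whose p-successors are s-successors of x. So A is implicitly definable.

The two models are as follows. In the second case, ignore the separate value given for p.

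- I has domain {0,1}, with A = {0,1}, E = C = {1}, p = {(1,1)} and r = s = {(0,1),(1,1)}.
- J has domain {0,1,2}, with A = E = {1}, C = {2}, p = r = {(1,1),(1,2)} and s = r ∪ {(0,1)}. ∎
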